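\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ran}{ran}

\title{Quantization and existence for the prescribed $Q'$-curvature equation on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed embeddable pseudo-Einstein CR manifold of dimension $2n+1$ whose $P'$-operator has only the constants in its kernel. We prove that solutions of the prescribed $Q'$-curvature equation concentrate in integer multiples of $\Lambda_1$, the total $Q'$-curvature of the sphere. We deduce that $M$ has a pseudo-Einstein contact form of constant $Q'$-curvature, in the sense of Case, Hsiao and Yang, whenever its total $Q'$-curvature is not a positive integer multiple of $\Lambda_1$. This is the CR counterpart of the theorem of Djadli and Malchiodi. It was known for $n=1$, $P'\ge0$ and total curvature below $\Lambda_1$.
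\end{abstract}

\section{Introduction}

Let $M$ be a closed connected strictly pseudoconvex CR manifold of dimension $2n+1\ge3$. We assume that $M$ is embeddable, which is automatic for $n\ge2$, and that it carries a pseudo-Einstein contact form $\theta$. Closed strictly pseudoconvex hypersurfaces of $\C^{n+1}$ are examples. Set $N:=n+1$ and $dv:=\theta\wedge(d\theta)^n$. Let $\PP$ be the space of smooth real CR pluriharmonic functions, and $\tau$ the orthogonal projection of $L^2(dv)$ onto the closure of $\PP$. Given a smooth function $h>0$, we look for $w\in\PP$ and $\lambda\in\R$ such that
\begin{equation}\label{eq}
\tau(P'w+Q')=\lambda\,\tau(he^{Nw})\quad\text{on }M.
\end{equation}

Here $P'$ and $Q'$ are the CR analogues of the critical GJMS operator and of the $Q$-curvature. They were introduced by Branson, Fontana and Morpurgo \cite{BFM} on the sphere, by Case and Yang \cite{CY} for $n=1$, and by Hirachi \cite{hir} for every $n$. The pseudo-Einstein forms on $M$ are exactly the forms $\hat\theta=e^w\theta$ with $w\in\PP$, see \cite{lee,CY}. We normalize $P'$ as in \cite{CY}, so that their curvatures satisfy
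\begin{equation}\label{law}
\int_M\hat Q'v\,d\hat v=\int_M(Q'+P'w)v\,dv\quad\text{for all }v\in\PP .
\end{equation}
Thus \eqref{eq} says that $\hat Q'$ and $\lambda h$ have the same pluriharmonic part with respect to $\hat\theta$. For $h\equiv1$ this is the notion of constant $Q'$-curvature of Case, Hsiao and Yang \cite{CHY}. The total curvature
$$\kappa:=\int_MQ'dv$$
does not depend on the pseudo-Einstein form, and neither does the condition
\begin{equation}\label{ker}
\{w\in\PP:\tau P'w=0\}=\R .
\end{equation}

The basic example is the sphere $S^{2n+1}\subset\C^N$, where $Q'$ is a constant $q>0$. Its total curvature is $\Lambda_1:=q\vol(S^{2n+1})$, which equals $16\pi^2$ for $n=1$. The automorphisms of the sphere produce the solutions
$$w_a(x)=\log\frac{1-|a|^2}{|1-x\cdot\bar a|^2},\qquad |a|<1,$$
and $qe^{Nw_a}dv\rightharpoonup\Lambda_1\delta_{x_0}$ as $a\to x_0\in S^{2n+1}$.

\medskip

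On Riemannian $4$-manifolds, Chang and Yang \cite{ChY} found metrics of constant $Q$-curvature when the Paneitz operator is non-negative with trivial kernel and the total curvature is below that of the sphere. Djadli and Malchiodi \cite{DM} removed the sign condition and allowed every total curvature that is not a positive integer multiple of the spherical one. Ndiaye \cite{ndi} extended this to higher dimension. These results rest on quantization theorems, which go back to Brezis--Merle \cite{BM} and Li--Shafrir \cite{LS} in dimension two; see \cite{DR,rob,mar} for higher order.

In the CR setting the analogue of the theorem of Chang and Yang was obtained in \cite{CHY}: if $n=1$, $P'\ge0$ on $\PP$, \eqref{ker} holds and $\kappa<16\pi^2$, then \eqref{eq} with $h\equiv1$ has a solution, found by minimization. Non-constant $h$ and a flow approach were studied by Maalaoui \cite{maa} and Maalaoui--Martino \cite{MM}, again in dimension three and without crossing this threshold. To our knowledge there has been no quantization theorem for \eqref{eq}, and no general existence theorem for $\kappa>\Lambda_1$. We prove both, in every dimension and without a sign condition on $P'$.

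\begin{trm}\label{trm1}
Assume \eqref{ker}. Let $w_k\in\PP$ solve
\begin{equation}\label{eqk}
\tau(P'w_k+Q_k)=\tau(h_ke^{Nw_k}),
\end{equation}
where $Q_k,h_k$ are smooth, $\|Q_k\|_{C^0}\le C$ and $h_k\to h_0>0$ in $C^0(M)$. Then a subsequence satisfies one of the following:
\begin{itemize}
\item[(i)] $w_k$ converges uniformly on $M$;
\item[(ii)] there are a finite, possibly empty, set $S=\{x^{(1)},\dots,x^{(I)}\}$ and positive integers $L_i$ such that $w_k\to-\infty$ locally uniformly in $M\setminus S$ and
$$h_ke^{Nw_k}dv\rightharpoonup\sum_{i=1}^IL_i\Lambda_1\delta_{x^{(i)}}.$$
\end{itemize}
If in addition $\|h_k\|_{C^1}\le C$, then $L_i=1$ for all $i$.
\end{trm}

Our main result is the following.

\begin{trm}\label{trm2}
Assume \eqref{ker} and $\kappa\notin\{\Lambda_1,2\Lambda_1,3\Lambda_1,\dots\}$. Then \eqref{eq} has a solution for every smooth $h>0$. The solutions $w$ with zero average form a compact subset of $C^\infty(M)$, and their total Leray--Schauder degree is $1$. In particular $M$ has a pseudo-Einstein contact form of constant $Q'$-curvature in the sense of \cite{CHY}.
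\end{trm}

The hypotheses can hold with arbitrarily large $\kappa$. Take the circle bundle of degree $-\ell<0$ over a surface of genus $\gamma\ge2$, with its torsion-free form of constant Webster curvature $W=(2-2\gamma)/\ell$. The formulas of \cite{CY} give $Q'=W^2$ and $\kappa=\Lambda_1(\gamma-1)^2/\ell$. The eigenvalues of $P'$ on $\PP/\R$ are among the numbers $4j\big(j-\frac{\gamma-1}{\ell}\big)$, $j\ge1$. So Theorem \ref{trm2} applies whenever $\ell$ does not divide $(\gamma-1)^2$. On the other hand the value $\kappa=\Lambda_1$ has to be excluded for general $h$, see Section \ref{secopen}.

\medskip

Theorem \ref{trm1} is proved by the scheme of Martinazzi \cite{mar}, which develops \cite{LS} and \cite{rob}. Green's representation gives scale-invariant estimates, bubbles are extracted until a pointwise bound holds, and a Harnack-type decay estimate shows that no curvature lies between them. Since \eqref{eq} is non-local, we work throughout with an integral equation. We know of no classification of the limit profiles on the Heisenberg group, but only their mass is needed, and this can be computed directly.

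The decisive feature of this scheme is that it uses only $C^0$ control of the coefficients. We may therefore add to the Green function \emph{any} continuous kernel, symmetric or not, without losing quantization. To prove Theorem \ref{trm2} we add a kernel that pushes every bubble along the Reeb field. This field has no zeros, so the modified equation cannot blow up, even at the multiples of $\Lambda_1$, and we can deform $\kappa$ to $0$. The value $1$ is what the degree formula of Chen and Lin \cite{CL} for surfaces suggests when the Euler characteristic vanishes. A different deformation of Green operators is used to compute degrees on surfaces in \cite{HWZ}.

Section \ref{secG} describes the Green function. Theorems \ref{trm1} and \ref{trm2} are proved in Sections \ref{sec1} and \ref{sec2}, and Section \ref{secopen} lists some questions. Constants $c,C>0$ never depend on $k$. For a kernel $K$ we write $K*f(x):=\int_MK(x,y)f(y)dv(y)$.

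\section{The Green function}\label{secG}

Let $T$ be the Reeb field of $\theta$, and $\dist$ a Riemannian distance. Let $\Pi$ be the Szeg\H{o} projector onto the $L^2$ CR functions, and $\bar\Pi$ its conjugate. We write $\equiv$ for equality of operators modulo smoothing operators. Besides \eqref{law} we use two groups of known facts.

\begin{itemize}
\item[(a)] (See \cite{CY,hir,maru}, and \cite{BFM,tak} for the sphere.) $P'$ is the restriction to $\PP$ of a real differential operator. It is symmetric on $\PP$, and $P'1=0$. It is natural: it commutes with CR diffeomorphisms preserving the contact form, it is multiplied by $s^{-N}$ when $\theta$ is multiplied by a constant $s$, and on a hypersurface of $\C^N$ its action at a point depends continuously on finite jets of the hypersurface and of $\theta$. On the sphere it acts on homogeneous holomorphic polynomials of degree $j$ as $\frac q{n!}\,j(j+1)\cdots(j+n)$.

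\item[(b)] (See \cite{BS,BG}, and also \cite{HM,eng}.) There is $\varphi\in C^\infty(M\times M;\C)$ with
\begin{equation}\label{phi}
\begin{gathered}
\varphi(x,x)=0,\qquad d_x\varphi(x,y)|_{y=x}=\theta_x,\\
\varphi(y,x)=-\overline{\varphi(x,y)},\qquad \im\varphi\ge c\dist^2,
\end{gathered}
\end{equation}
such that the following holds for every classical pseudodifferential operator $A$ of order $\ell$. We have $\bar\Pi A\Pi\equiv0$. Up to a smooth function, the kernel of $\Pi A\Pi$ is $\int_1^\infty e^{is\varphi}\alpha\,ds$, where $\alpha\sim\sum_{j\ge0}\alpha_j(x,y)s^{n+\ell-j}$ and $\alpha_0(x,x)=c_n\sigma_A(x,\theta_x)$. Here $\sigma_A$ is the principal symbol and $c_n$ depends only on $n$. If $\sigma_A(x,\theta_x)$ never vanishes, then $\Pi A\Pi$ has a parametrix $\Pi B\Pi$, with $B$ of order $-\ell$ and $\sigma_B=1/\sigma_A$ at $\theta_x$.
\end{itemize}
On the sphere $\varphi=i(1-x\cdot\bar y)$, and the kernel of $\Pi$ is $(1-x\cdot\bar y)^{-N}/\vol(S^{2n+1})$. Hence $c_n=1/(n!\vol(S^{2n+1}))$.

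For $n=1$, expansions related to the next proposition appear in \cite{CHY,maa}.

\begin{prop}\label{green}
Assume \eqref{ker}. There is a real symmetric operator $\GG$, bounded from $H^s(M)$ to $H^{s+N}(M)$ for all $s$, with the following property. For smooth $f$, the function $w=\GG f$ is the unique element of $\PP$ with zero average such that $\tau P'w=\tau f-f_M$, where $f_M$ is the average of $f$. The kernel of $N\Lambda_1\GG$ is
\begin{equation}\label{K}
K=-2N\re\big(a\log(-i\varphi)\big)+g,
\end{equation}
where $a,g\in C^\infty(M\times M)$ and $a(x,x)=1$.
\end{prop}

\begin{proof}
\emph{Step 1.} We claim that $\tau\equiv E:=\Pi+\bar\Pi$ (for $n=1$ see \cite{hsi}). By (b), $D:=E^2-E\equiv0$. The map $J(F_1,F_2)=F_1+F_2$ from $\ran\Pi\oplus\ran\bar\Pi$ to $L^2$ satisfies $J^*J=\mathrm{Id}+\text{compact}$. So its range $H$ is closed, and $E=JJ^*$ is invertible on $H$ and zero on $H^\perp$. If $E^{-1}$ is the partial inverse, the projection $\tau_H$ onto $H$ satisfies
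$$\tau_H-E=-D+DE^{-2}D\equiv0 .$$
The real parts of global CR functions have finite codimension in $\PP$, the obstruction lying in $H^1(M;\R)$. Hence $\tau-\tau_H$ projects onto a finite-dimensional space of smooth functions, and the claim follows. As $\PP$ is the kernel of a differential operator \cite{lee}, $\tau$ maps $C^\infty(M)$ onto $\PP$.

\medskip

\noindent\emph{Step 2.} We claim that
\begin{equation}\label{symbol}
\Pi P'\Pi=\Pi\Big(\frac q{n!}(-iT)^N+A'\Big)\Pi,
\end{equation}
where $A'$ is a differential operator of order less than $N$.

Near a point $x$, realize $M$ as $\{\im z_N=|z'|^2+O(3)\}\subset\C^N$, with $x=0$ and $\theta_x=d\re z_N$. Here $z'\in\C^n$ has weight $1$ and $z_N$ has weight $2$. Pull back $M$ and $\varepsilon^{-2}\theta$ by the dilation $(\varepsilon z',\varepsilon^2z_N)$, and call $P'_\varepsilon$ the resulting operator. As $\varepsilon\to0$ these structures converge smoothly to the flat Heisenberg model. For a holomorphic monomial $F$ of weight $\nu$, (a) gives
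$$P'F(x)=\varepsilon^{\nu-2N}P'_\varepsilon F(0).$$
So $P'F(x)$ vanishes if $\nu>2N$, and equals its value in the flat model if $\nu=2N$.

On CR functions we can write locally $P'=\sum a_{\alpha,j}Z^\alpha T^j$, where $Z_1,\dots,Z_n$ is a frame of $T^{1,0}M$. At $x$ the operator $Z^\alpha T^j$ kills the monomials of weight greater than $|\alpha|+2j$. On those of weight $|\alpha|+2j$ it acts as in the flat model, where this pairing is non-degenerate. Therefore only terms with $|\alpha|+2j\le2N$ occur, and $a_{0,N}(x)=P'(z_N^N)(x)/N!$ depends only on $n$.

For a $(1,0)$-field $Z$ we have $\bar Z\Pi=0$. Taking adjoints, $\Pi Z$ is $\Pi$ composed with multiplication by a smooth function. Using a partition of unity we can thus remove the factors $Z^\alpha$ one at a time. The terms with $\alpha\neq0$ have $j<N$, so they contribute only to $A'$. The constant in \eqref{symbol} is read off from the sphere, where $-iT$ acts on holomorphic polynomials of degree $j$ as $j$.

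\medskip

\noindent\emph{Step 3.} By \eqref{symbol} and (b), $\Pi P'\Pi$ has a parametrix $B_+=\Pi B\Pi$ of order $-N$. Its amplitude is $\sum_j\alpha_js^{-1-j}$, with $\alpha_0(x,x)=c_nn!/q=1/\Lambda_1$. The integral $\int_1^\infty e^{is\varphi}s^{-1-j}ds$ equals $-\frac{(i\varphi)^j}{j!}\log(-i\varphi)$ plus an entire function of $\varphi$. By Borel summation, the kernel of $B_+$ is $-\Lambda_1^{-1}a\log(-i\varphi)$ plus a smooth function, with $a$ smooth and $a(x,x)=1$.

By Step 1 and (b), $B_++\overline{B_+}$ is a two-sided parametrix of $\tau P'\tau$ on the range of $\tau$. Hence the symmetric operator $\tau P'\tau:\tau H^{s+N}\to\tau H^s$ is Fredholm and its kernel consists of smooth functions. By \eqref{ker} these are the constants, so the range consists of the functions with zero average. The partial inverse $\GG$, extended by $0$ on $\ker\tau$ and on the constants, satisfies $\GG\equiv B_++\overline{B_+}$. This gives \eqref{K}.
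\end{proof}

Set
$$\Gamma(x,y):=-\log|\varphi(x,y)|.$$
Then $\Gamma$ is symmetric, and by \eqref{K}
\begin{equation}\label{split}
K=2N\Gamma+R_0,\qquad R_0\in C^0(M\times M).
\end{equation}

Let $d$ be the Carnot--Carath\'eodory distance of $M$. Its balls $B_r(x)$ have volume comparable to $r^{2N}$ for $r\le\operatorname{diam}M$. By Darboux's theorem, $(M,\theta)$ is locally identified with the Heisenberg group $\Hn=\{(z,t)\in\C^n\times\R\}$ and its left-invariant contact form, which equals $dt$ at the origin. In such a chart $dv$ is a Haar measure. Moreover $d(\xi,\eta)$ is comparable to $\|\eta^{-1}\xi\|$, where $\|(z,t)\|=(|z|^4+t^2)^{1/4}$. We denote by $\delta_r(z,t)=(rz,r^2t)$ the dilations, and by $X=\frac{d}{dr}\delta_r|_{r=1}$ their generator. It is a contact field, and $\dive X=2N$.

\begin{prop}\label{kernel}
In a Darboux chart, for $\zeta=(z,t)$,
\begin{equation}\label{taylor}
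\varphi(\eta\zeta,\eta)=t+ip_\eta(z)+O(\|\zeta\|^3),
\end{equation}
where $p_\eta$ is a positive definite real quadratic form depending smoothly on $\eta$. Moreover
\begin{gather}
\Gamma=-2\log d+O(1),\qquad|\nabla_x\Gamma|+|\nabla_xK|\le Cd^{-2},\label{G1}\\
|\Gamma(x',y)-\Gamma(x,y)|\le C\,\frac{d(x,x')}{d(x,y)}\quad\text{if }2d(x,x')\le d(x,y).\label{G2}
\end{gather}
For every smooth contact vector field $Y$ there is $C$ such that
\begin{equation}\label{G3}
|(Y_x+Y_y)\varphi|\le C|\varphi|.
\end{equation}
\end{prop}

\begin{proof}
Taylor's formula and the first line of \eqref{phi} give \eqref{taylor} with a complex form $p_\eta$. The symmetry of $\varphi$ makes $p_\eta$ real, and the bound on $\im\varphi$ makes it positive definite. Hence $|\varphi|$ is comparable to $d^2$, and \eqref{G1} follows.

The horizontal derivatives of $\varphi$ vanish on the diagonal, so those of $\Gamma$ are $O(1/d)$. Integrating along a geodesic gives \eqref{G2}.

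Finally let $\mathcal L_Y\theta=\sigma\theta$. The function $(Y_x+Y_y)\varphi-\sigma(y)\varphi$ vanishes on the diagonal, and its $x$-differential there is $\mathcal L_Y\theta-\sigma\theta=0$. So it is $O(\dist^2)=O(|\varphi|)$.
\end{proof}

Since $2N>2$, the kernel $d^{-2}$ is uniformly integrable. By \eqref{G1}, the maps $f\mapsto\Gamma*f$ and $f\mapsto K*f$ are therefore bounded from $L^\infty$ to $C^1$.

\begin{prop}\label{poho}
Let $\mathcal K$ be $K$ or $2N\Gamma$. Suppose that $f>0$ is continuous and $\log f=\mathcal K*f+\psi$ with $\psi\in C^1(M)$. Then for every smooth vector field $Y$
\begin{equation}\label{ward}
\int_M(\dive Y+Y\psi)f\,dv+\frac12\iint(Y_x+Y_y)\mathcal K(x,y)\,f(x)f(y)\,dv\,dv=0 .
\end{equation}
\end{prop}

\begin{proof}
We have $f\in C^1$ and $\int_M\dive(fY)\,dv=0$. Insert $Yf=f\,(Y(\mathcal K*f)+Y\psi)$. The resulting double integral converges absolutely by \eqref{G1}, and we symmetrize it.
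\end{proof}

This symmetrized form of the Pohozaev identity is familiar in dimension two, see for instance \cite{SS}.

\section{Proof of Theorem \ref{trm1}}\label{sec1}

We first compute the mass of the limit profiles. In $\R^n$ such a computation was made by Xu \cite{xu}. Given a positive definite real quadratic form $p$, set
$$\Gamma_0(\xi,\eta):=-\log|t+ip(z)|,\qquad(z,t)=\eta^{-1}\xi\in\Hn .$$

\begin{prop}\label{entire}
Let $F\in L^1\cap L^\infty(\Hn)$ be positive, and suppose that
\begin{equation}\label{limeq}
\log F(\xi)=2N\int_{\Hn}\big(\Gamma_0(\xi,\eta)-\Gamma_0(0,\eta)\big)F(\eta)\,d\eta .
\end{equation}
Then $m:=\int_{\Hn}F\,d\eta=1$.
\end{prop}

\begin{proof}
The kernel $\Gamma_0$ is symmetric. Its left-invariant first derivatives in $\xi$ are bounded by $C(\|\eta^{-1}\xi\|^{-1}+\|\eta^{-1}\xi\|^{-2})$. So the proof of \eqref{ward} applies, with $\mathcal K=2N\Gamma_0$ and $\psi$ constant, to every compactly supported field.

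A contact field $Y$ is determined by the function $\theta(Y)$, which can be chosen freely. Cutting off $\theta(X)$, we obtain a compactly supported contact field $Y$ equal to $X$ near $0$. The function $(Y_\xi+Y_\eta)\Gamma_0$ is bounded on $\Hn\times\Hn$: near the diagonal by the proof of \eqref{G3}, and elsewhere by the derivative bound.

Let $Y^\rho:=(\delta_\rho)_*Y$. By homogeneity, $\dive Y^\rho$ and $(Y^\rho_\xi+Y^\rho_\eta)\Gamma_0$ are bounded uniformly in $\rho$. As $\rho\to\infty$ they converge pointwise to $\dive X=2N$ and to $(X_\xi+X_\eta)\Gamma_0=-2$. Dominated convergence in \eqref{ward} gives $2Nm-2Nm^2=0$, and $m>0$.
\end{proof}

In the next two propositions, $(f_k)$ is a sequence of positive continuous functions on $M$ such that
\begin{equation}\label{inteq}
\log f_k=2N\,\Gamma*f_k+\psi_k,\qquad\int_Mf_k\,dv\le C,\qquad\max_Mf_k\to\infty .
\end{equation}
We assume only that the $\psi_k$ have a common modulus of continuity. In particular their oscillation is bounded. We pass to subsequences freely. The selection of the points below is that of \cite{DR} and \cite[Proposition 6]{mar}.

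\begin{prop}\label{exh}
There are $L\ge1$ convergent sequences $x_{i,k}\in M$ such that $\mu_{i,k}:=f_k(x_{i,k})^{-1/(2N)}\to0$ and the following holds:
\begin{itemize}
\item[(a)] $d(x_{i,k},x_{j,k})/\mu_{i,k}\to\infty$ for $i\ne j$;
\item[(b)] $\displaystyle\lim_{\rho\to\infty}\lim_{k\to\infty}\int_{B_{\rho\mu_{i,k}}(x_{i,k})}f_k\,dv=1$ for every $i$;
\item[(c)] $d_k^{2N}f_k\le C$ on $M$, where $d_k(x):=\min_id(x,x_{i,k})$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that $x_k\to x_0$, that $\mu_k:=f_k(x_k)^{-1/(2N)}\to0$, and that for every $\rho$ and all large $k$
\begin{equation}\label{locbd}
f_k\le2^{2N}\mu_k^{-2N}\quad\text{on }B_{\rho\mu_k}(x_k).
\end{equation}
We show that (b) holds for $(x_k)$.

In a Darboux chart at $x_0$ set $F_k(\xi):=\mu_k^{2N}f_k(x_k\delta_{\mu_k}\xi)$. Then $F_k\to F$ weakly-$*$ on compact sets, for some $F\in L^1\cap L^\infty(\Hn)$. Fix $\xi$. Since $F_k(0)=1$ and the $\psi_k$ are equicontinuous,
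$$\log F_k(\xi)=2N\int_M\big(\Gamma(x_k\delta_{\mu_k}\xi,y)-\Gamma(x_k,y)\big)f_k(y)\,dv(y)+o(1).$$
For $\rho$ large, \eqref{G2} bounds by $C\|\xi\|/\rho$ the contribution of the complement of $\{x_k\delta_{\mu_k}\eta:\|\eta\|\le\rho\}$. On this set, \eqref{taylor} gives
$$\Gamma(x_k\delta_{\mu_k}\xi,x_k\delta_{\mu_k}\eta)+2\log\mu_k-\Gamma_0(\xi,\eta)\to0$$
uniformly in $\eta\ne\xi$, where $\Gamma_0$ is defined with $p=p_{x_0}$. The same holds with $0$ in place of $\xi$.

Letting $k\to\infty$ and then $\rho\to\infty$, we see that $\log F_k(\xi)$ converges to the right-hand side of \eqref{limeq}. By bounded convergence $F_k\to F$ in $L^1_{\rm loc}$, and $F$ is positive and solves \eqref{limeq}. Proposition \ref{entire} now gives (b).

\medskip

\noindent\emph{Step 2.} Let $x_{1,k}$ be a maximum point of $f_k$. It satisfies \eqref{locbd}. Suppose that $L$ sequences satisfying (a) and \eqref{locbd} have been found, and that $\max d_k^{2N}f_k\to\infty$. Let $x_k$ be a point where this maximum is attained, and set $\mu_k:=f_k(x_k)^{-1/(2N)}$.

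Then $d_k(x_k)/\mu_k\to\infty$, so $\mu_k\to0$. On the ball of radius $d_k(x_k)/2$ about $x_k$ we have $d_k\ge d_k(x_k)/2$, and maximality gives \eqref{locbd}. By \eqref{locbd} for the old sequences, $d_k^{2N}f_k$ is bounded on each $B_{\rho\mu_{i,k}}(x_{i,k})$. Hence also $d(x_k,x_{i,k})/\mu_{i,k}\to\infty$, and we can take $x_{L+1,k}:=x_k$.

By (a), for fixed $\rho$ the balls in (b) are disjoint when $k$ is large. So $L\le\limsup_k\int_Mf_k\,dv$. The process therefore stops, and then (c) holds.
\end{proof}

The next estimate plays the role of \cite[Proposition 8]{mar}. Because the kernel is global, no induction on clusters of bubbles is needed.

\begin{prop}\label{neck}
There is $\rho_0$ such that, for $k$ large,
\begin{equation}\label{decay}
f_k(x)\le C\,\frac{\mu_{i,k}^N}{d_k(x)^{3N}}\qquad\text{if }d_k(x)=d(x,x_{i,k})\ge2\rho_0\mu_{i,k}.
\end{equation}
Consequently, if $y_i:=\lim_kx_{i,k}$, then $f_k\to0$ locally uniformly outside $\{y_1,\dots,y_L\}$, and
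\begin{equation}\label{quant}
f_k\,dv\rightharpoonup\sum_{i=1}^L\delta_{y_i}.
\end{equation}
The points $y_i$ need not be distinct.
\end{prop}

\begin{proof}
Choose $\rho_0$ such that each ball $B_{\rho_0\mu_{i,k}}(x_{i,k})$ carries mass at least $3/4$ for $k$ large. Let $x$ be as in \eqref{decay}, and set $r:=d_k(x)$ and $\mu:=\mu_{i,k}$. By \eqref{inteq} and \eqref{G1},
$$\log\frac{f_k(x)}{f_k(x_{i,k})}\le4N\int_M\log\frac{d(x_{i,k},y)}{d(x,y)}\,f_k(y)\,dv(y)+C .$$
We split the integral into three parts.
\begin{itemize}
\item On $B_{\rho_0\mu}(x_{i,k})$ the quotient is at most $2\rho_0\mu/r\le1$. This part is at most $\frac34\log\frac{2\rho_0\mu}r$.
\item On $B_{r/2}(x)$ the quotient is at most $2r/d(x,y)$. Also $d_k\ge r/2$ there, so $f_k\le Cr^{-2N}$ by Proposition \ref{exh}(c). This part is at most $C$.
\item Elsewhere $d(x_{i,k},y)\le r+d(x,y)\le3d(x,y)$. This part is at most $C$.
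\end{itemize}
Hence $f_k(x)\le C\mu^{-2N}(\mu/r)^{3N}$, which is \eqref{decay}.

Integrating \eqref{decay} over dyadic annuli gives, for $\rho\ge2\rho_0$,
$$\int_{M\setminus\bigcup_iB_{\rho\mu_{i,k}}(x_{i,k})}f_k\,dv\le C\rho^{-N}.$$
Together with (a) and (b) of Proposition \ref{exh}, this proves \eqref{quant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trm1}]
Set $f_k:=h_ke^{Nw_k}/\Lambda_1$. Integrating \eqref{eqk} gives $\Lambda_1\int_Mf_k\,dv=\int_MQ_k\,dv\le C$. By Proposition \ref{green} there are constants $c_k$ such that
\begin{equation}\label{repr}
\log f_k=K*f_k+V_k+c_k,\qquad V_k:=\log h_k-N\GG Q_k .
\end{equation}
The functions $\GG Q_k$ are bounded in $C^1$. The functions $R_0*f_k$ are equicontinuous, because $R_0$ is uniformly continuous and the masses are bounded. So by \eqref{split} the equation in \eqref{inteq} holds with equicontinuous $\psi_k$.

If $f_k$ is bounded, then $\log f_k$ is equicontinuous and bounded above. A subsequence then converges uniformly, or tends to $-\infty$ uniformly. This is (i), or (ii) with $S=\emptyset$. If $f_k$ is unbounded, (ii) follows from Proposition \ref{neck}.

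Assume now that $\|h_k\|_{C^1}\le C$, so that $V_k$ is bounded in $C^1$. Fix $i$ and a Darboux chart with origin $x^{(i)}$. Let $Y$ be a contact field equal to $X$ near $x^{(i)}$, whose support contains no other point of $S$. We apply \eqref{ward} to \eqref{repr}. Since $Y=0$ on $S$, the first integral tends to $2NL_i$.

For the second integral write $\mathbf Y:=Y_x+Y_y$, so that
$$\mathbf YK=-2N\re\Big((\mathbf Ya)\log(-i\varphi)+a\,\frac{\mathbf Y\varphi}{\varphi}\Big)+\mathbf Yg .$$
As $a$ is constant on the diagonal, $(\mathbf Ya)\log(-i\varphi)$ is continuous and vanishes there. By \eqref{G3}, $\mathbf YK$ is bounded. Near $(x^{(i)},x^{(i)})$ the flow of $\mathbf Y$ dilates both variables $\eta$ and $\zeta$ of \eqref{taylor}. Hence
$$\mathbf Y\varphi-2\varphi=i(X_\eta p_\eta)(z)+O(\|\zeta\|^3)=O\big((\|\eta\|+\|\zeta\|)\,|\varphi|\big).$$
Thus $\mathbf YK$ tends to $-4N$ at $(x^{(i)},x^{(i)})$, and it tends to $0$ at the other points of $S\times S$. In the limit \eqref{ward} becomes $2NL_i-2NL_i^2=0$, so $L_i=1$.
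\end{proof}

\section{Proof of Theorem \ref{trm2}}\label{sec2}

For $m\in\R$, $V\in C^0(M)$ and $R\in C^0(M\times M)$ define
$$\Phi_{m,V,R}(u):=(2N\Gamma+R)*f[u],\qquad f[u]:=m\,\frac{e^{u+V}}{\int_Me^{u+V}dv}.$$
This is a compact map of $C^0(M)$, jointly continuous in $(u,m,V,R)$. When its fixed points are bounded, we denote by $\deg(m,V,R)$ the Leray--Schauder degree of $\mathrm{Id}-\Phi_{m,V,R}$ on a large ball. Clearly $\deg(0,V,R)=1$.

Set
$$m_0:=\kappa/\Lambda_1,\qquad V_0:=\log h-N\GG Q'.$$
Integrating \eqref{eq} gives $\lambda=\kappa/\int_Mhe^{Nw}dv$. By Proposition \ref{green}, if $w$ is a solution of \eqref{eq} with zero average, then $u=N(w+\GG Q')$ is a fixed point of $\Phi_{m_0,V_0,R_0}$.

Conversely, let $u=N\Lambda_1\GG f[u]$ be such a fixed point. If $u\in L^\infty\cap H^s$ with $s\ge0$, then $f[u]\in H^s$, and so $u\in H^{s+N}$. Hence $u$ is smooth, and all its norms are controlled by $\|u\|_{C^0}$. Moreover $w=u/N-\GG Q'$ lies in $\PP$ and solves \eqref{eq}. It therefore suffices to show that the fixed points of $\Phi_{m_0,V_0,R_0}$ are bounded and that $\deg(m_0,V_0,R_0)=1$. This is the degree meant in Theorem \ref{trm2}.

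\begin{prop}\label{cpt}
Let $u_k$ be a fixed point of $\Phi_{m_k,V_k,R_k}$, where $(m_k,V_k,R_k)$ stays in a compact set, and assume $\|u_k\|_{C^0}\to\infty$. Then along a subsequence $f_k:=f[u_k]$ satisfies \eqref{quant} with some $L\ge1$. In particular $m_k\to L$.
\end{prop}

\begin{proof}
If $f_k$ were bounded, so would be $u_k$. Hence $\|f_k\|_{C^0}\to\infty$.

Suppose that $m_k\le0$ along a subsequence. The kernels $2N\Gamma+R_k$ are bounded below and uniformly integrable, so $u_k\le C$ and $\|u_k\|_{L^1}\le C$. By Jensen's inequality $\int_Me^{u_k+V_k}dv\ge c$. Then $f_k$ is bounded, a contradiction.

So $m_k>0$ for large $k$. Then $f_k$ satisfies \eqref{inteq} with $\psi_k=V_k+R_k*f_k+\text{const}$, and these functions are equicontinuous. Proposition \ref{neck} applies.
\end{proof}

Notice that $R_k$ was not required to be symmetric. We use this freedom to rule out blow-up altogether.

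\begin{prop}\label{drift}
For every $m_0>0$ there is $R_1\in C^\infty(M\times M)$ such that the fixed points of $\Phi_{m,0,R_1}$ are bounded uniformly for $0\le m\le m_0$.
\end{prop}

\begin{proof}
\emph{Step 1.} By \eqref{phi}, $T_x\re\varphi=1$ on the diagonal. Choose a cut-off function $0\le\chi\le1$ on $M\times M$ that equals $1$ near the diagonal and is supported where $T_x\re\varphi>0$. Set
$$b:=\varepsilon\chi\arctan\frac{\re\varphi}\varepsilon .$$
Then
$$T_xb=\frac{\chi\,T_x\re\varphi}{1+(\re\varphi/\varepsilon)^2}+\varepsilon\,(T_x\chi)\arctan\frac{\re\varphi}\varepsilon\ge-C\varepsilon .$$
So we can fix $\varepsilon>0$ such that
\begin{equation}\label{b}
T_xb=1\ \text{ on the diagonal},\qquad T_xb\ge-\frac1{2m_0^2}\ \text{ on }M\times M .
\end{equation}

\noindent\emph{Step 2.} The Reeb field is a contact field. By \eqref{G3} there is $C_1$ with $N|(T_x+T_y)\Gamma|\le C_1$. We set $R_1:=\beta b$, where $\beta>2C_1m_0^2$.

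Let $u$ be a fixed point of $\Phi_{m,0,R_1}$ with $0<m\le m_0$, and let $f=f[u]$. Then $\log f=2N\Gamma*f+\beta\,b*f+\text{const}$. Since $\dive T=0$, identity \eqref{ward} with $Y=T$ gives
\begin{equation}\label{push}
\beta\iint T_xb(x,y)f(x)f(y)\,dv\,dv\le C_1m_0^2 .
\end{equation}

Suppose that the fixed points are unbounded. Proposition \ref{cpt} gives a sequence for which $f_k\,dv\rightharpoonup\sum_{i=1}^L\delta_{y_i}$, with $1\le L\le m_0$. By \eqref{b}, the double integral in \eqref{push} converges to
$$\sum_{i,j=1}^LT_xb(y_i,y_j)\ge L-\frac{L^2}{2m_0^2}\ge\frac12 .$$
This contradicts the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trm2}]
If $m_0\le0$, Proposition \ref{cpt} bounds the fixed points of $\Phi_{m,V_0,R_0}$ for $m_0\le m\le0$. Hence $\deg(m_0,V_0,R_0)=\deg(0,V_0,R_0)=1$.

If $m_0>0$, then $m_0$ is not an integer by hypothesis. Take $R_1$ from Proposition \ref{drift}. By Proposition \ref{cpt}, the fixed points stay bounded when $m=m_0$ and $(V,R)$ moves along the segment from $(V_0,R_0)$ to $(0,R_1)$. By Proposition \ref{drift}, they stay bounded when we then decrease $m$ to $0$. Homotopy invariance yields
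$$\deg(m_0,V_0,R_0)=\deg(m_0,0,R_1)=\deg(0,0,R_1)=1 .$$
In both cases a fixed point exists. The $C^0$ bound and the regularity argument above give compactness in $C^\infty(M)$.
\end{proof}

\section{Some open questions}\label{secopen}

\noindent\emph{1) Resonant total curvature.} Does \eqref{eq} with $h\equiv1$ have a solution when $\kappa$ is a positive integer multiple of $\Lambda_1$?

For general $h$ there is an obstruction of Kazdan--Warner type. On the sphere $K=2N\Gamma$. An infinitesimal automorphism $Y$ with $\mathcal L_Y\theta=\sigma\theta$ satisfies $\dive Y=N\sigma$ and $(Y_x+Y_y)\Gamma=-\frac12(\sigma(x)+\sigma(y))$. So \eqref{ward} reduces to $\int(Yh)e^{Nw}dv=0$. Choosing $Y$ with $Yx_1=1-x_1^2$, we see that there is no solution for $h=2+\re x_1$.

\medskip

\noindent\emph{2) The limit profiles.} For $p(z)=|z|^2$, does every solution of \eqref{limeq} with $F\in L^1\cap L^\infty$ come from an automorphism of the sphere through the Cayley transform? Proposition \ref{entire} determines only the mass.

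\medskip

\noindent\emph{3) Non-trivial kernel.} Suppose that \eqref{ker} fails and $\kappa\neq0$. Testing \eqref{eq} with a non-constant $v\in\PP$ such that $\tau P'v=0$ shows that $\kappa^{-1}\int_MQ'v\,dv$ must lie strictly between $\min v$ and $\max v$. Is this condition always satisfied, and when is it sufficient?

\begin{thebibliography}{99}
\small
\bibitem{BG} L. Boutet de Monvel, V. Guillemin, \emph{The spectral theory of Toeplitz operators}, Ann. of Math. Studies 99, Princeton Univ. Press, 1981.
\bibitem{BS} L. Boutet de Monvel, J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque 34--35 (1976).
\bibitem{BFM} T. Branson, L. Fontana, C. Morpurgo, \emph{Moser--Trudinger and Beckner--Onofri's inequalities on the CR sphere}, Ann. of Math. 177 (2013).
\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991).
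\bibitem{CHY} J. S. Case, C.-Y. Hsiao, P. Yang, \emph{Extremal metrics for the $Q'$-curvature in three dimensions}, J. Eur. Math. Soc. 21 (2019).
\bibitem{CY} J. S. Case, P. Yang, \emph{A Paneitz-type operator for CR pluriharmonic functions}, Bull. Inst. Math. Acad. Sin. (N.S.) 8 (2013).
\bibitem{ChY} S.-Y. A. Chang, P. Yang, \emph{Extremal metrics of zeta function determinants on $4$-manifolds}, Ann. of Math. 142 (1995).
\bibitem{CL} C.-C. Chen, C.-S. Lin, \emph{Topological degree for a mean field equation on Riemann surfaces}, Comm. Pure Appl. Math. 56 (2003).
\bibitem{DM} Z. Djadli, A. Malchiodi, \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. 168 (2008).
\bibitem{DR} O. Druet, F. Robert, \emph{Bubbling phenomena for fourth-order four-dimensional PDEs with exponential growth}, Proc. Amer. Math. Soc. 134 (2006).
\bibitem{eng} M. Engli\v{s}, \emph{Toeplitz operators and weighted Bergman kernels}, J. Funct. Anal. 255 (2008).
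\bibitem{hir} K. Hirachi, \emph{$Q$-prime curvature on CR manifolds}, Differential Geom. Appl. 33 (2014).
\bibitem{hsi} C.-Y. Hsiao, \emph{On CR Paneitz operators and CR pluriharmonic functions}, Math. Ann. 362 (2015).
\bibitem{HM} C.-Y. Hsiao, G. Marinescu, \emph{On the singularities of the Szeg\H{o} projections on lower energy forms}, J. Differential Geom. 107 (2017).
\bibitem{HWZ} Z. Hu, H. Wang, L. Zhang, \emph{Degree formulas for singular Toda systems of Keller--Segel type on Riemann surfaces with boundary}, arXiv:2612.00743.
\bibitem{lee} J. M. Lee, \emph{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. 110 (1988).
\bibitem{LS} Y. Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994).
\bibitem{maa} A. Maalaoui, \emph{Prescribing the $\bar Q'$-curvature on pseudo-Einstein CR $3$-manifolds}, NoDEA Nonlinear Differential Equations Appl. 30 (2023).
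\bibitem{MM} A. Maalaoui, V. Martino, \emph{$\bar Q'$-curvature flow on pseudo-Einstein CR manifolds}, arXiv preprint.
\bibitem{mar} L. Martinazzi, \emph{Quantization for the prescribed $Q$-curvature equation on open domains}, Commun. Contemp. Math. 13 (2011).
\bibitem{maru} T. Marugame, \emph{Some remarks on the total CR $Q$ and $Q'$-curvatures}, SIGMA 14 (2018).
\bibitem{ndi} C. B. Ndiaye, \emph{Constant $Q$-curvature metrics in arbitrary dimension}, J. Funct. Anal. 251 (2007).
\bibitem{rob} F. Robert, \emph{Quantization effects for a fourth-order equation of exponential growth in dimension $4$}, Proc. Roy. Soc. Edinburgh Sect. A 137 (2007).
\bibitem{SS} T. Senba, T. Suzuki, \emph{Chemotactic collapse in a parabolic-elliptic system of mathematical biology}, Adv. Differential Equations 6 (2001).
\bibitem{tak} Y. Takeuchi, \emph{Ambient constructions for Sasakian $\eta$-Einstein manifolds}, Adv. Math. 328 (2018).
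\bibitem{xu} X. Xu, \emph{Uniqueness and non-existence theorems for conformally invariant equations}, J. Funct. Anal. 222 (2005).
\end{thebibliography}

\end{document}
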